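\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Getting the word out: the threshold for local public goods provision with arbitrary degrees and audiences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of \citet{langtry}, a person contributes to a public good when news of her contribution is likely to travel through a random network from an observer to a rewarder. He obtains a threshold for provision when degrees are bounded, their distribution converges, and both groups have size of order $n^\alpha$ with $0<\alpha<\frac16$. This paper removes all three restrictions. For every feasible degree sequence and any numbers of observers and rewarders, provision collapses if and only if one explicit index tends to zero. When both groups grow, however slowly, provision is full if and only if the index tends to infinity. In the original setting, the exponent $\frac16$ becomes $\frac12$ away from the giant component threshold and $\frac13$ exactly at it. Both values are best possible. I also compute the reward probability between collapse and full provision, when the largest degree is small relative to both groups.
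\end{abstract}

\newpage

The people who see a good deed are often not the people who can repay it. A community that relies on reputation therefore needs a network that carries news from the first group to the second. How well connected must that network be?

\citet[Proposition 1]{langtry} answers this question for a network drawn uniformly at random with given degrees. People with a positive cost of contributing do so when the network has a giant component and the reward exceeds their cost. They do not when there is no giant component. The dividing line is the sign of $\sum_d d(d-2)\lambda_d$, where $\lambda_d$ is the limiting fraction of people with $d$ friends.\footnote{The conclusions of parts (i) and (ii) are interchanged in the printed statement. I refer throughout to the version described in its proof and the surrounding text.} The result assumes a fixed bound on degrees and a limiting distribution with $\lambda_1>0$. It also assumes that a person's two audiences, her observers and her rewarders, have size of order $n^\alpha$ for some $\alpha\in(0,\frac16)$.

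This paper gives a necessary and sufficient condition that needs none of these assumptions. It uses an index $\Phi$, found by solving one equation in the degrees and the audience sizes. Provision collapses exactly when $\Phi\to0$. With growing audiences, it is full exactly when $\Phi\to\infty$. The network may be sparse or dense. It may contain people who know most of the community, and almost everyone may have degree zero or two. The two audiences may be of very different sizes. Because the result is uniform, it also applies to a single finite community.

The giant component turns out to be the right criterion only in part of this range. Small audiences need a large component in which to meet. Large audiences can meet in any one of many small components. With bounded degrees, the changeover comes when the audiences have size $n^{1/3}$. Beyond that size, provision survives on the subcritical side of the giant component threshold. The result also corrects the boundary case of the original proposition: when $\sum_d d(d-2)\lambda_d=0$, provision can be full even for $\alpha<\frac16$.

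Finally, I look inside the transition, where people with different costs behave differently. If the largest degree is small relative to the audiences, the reward probability is given by the time a Brownian motion takes to hit a parabola. Together, the results determine the limiting reward probability in the bounded-degree model for all growing audiences.

\subsection*{Related Literature}
Public goods on fixed networks are studied by \citet{bk} and \citet{eg}, among others. Random networks have been used to study strategic diffusion \citep{sadler} and the value of seeding \citep{ams}. The model and the question in this paper are due to \citet{langtry}.

The giant component threshold goes back to \citet{mr}; see also \citet{jl}. Under various conditions on the degrees, the largest component near the threshold is described by \citet{hm}, \citet{riordan}, \citet{hjl} and \citet{cp}. \citet{janson} studies the mean component size. For essentially arbitrary degrees, \citet{jprr} determine when a giant component exists, \citet{aryap} prove that it is unique, and \citet{aryuan} bound the probability that the network is disconnected. These general results do not decide whether two audiences meet. That can depend on components of any size, and the largest one may contain no observer at all.

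The closest work on spreading from many sources is \citet{jlwh}. They find the probability and size of a large epidemic just above the critical window, assuming a uniformly integrable third moment. The square-root expressions in Propositions \ref{prop:window} and \ref{prop:thin} have counterparts there. Brownian motion with parabolic drift was introduced into this subject by \citet{aldous} and \citet{ml}.

My proofs borrow several ideas. Treating an audience as a random set of marked sites is the `ghost field' of percolation theory \citep{ab}. Switching arguments for given degrees go back to \citet{mckay}. Combining them with an exploration, skipping agents of degree two and treating hubs separately all follow \citet{jprr}. Running the exploration in continuous time follows \citet{jl}. What I add is a pair of supermartingales that work at every distance from the threshold, with no condition on the degrees.

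\paragraph{A Roadmap.} Section \ref{sec:model} describes the setting. Section \ref{sec:behaviour} gives the threshold and the shape of the transition. Section \ref{sec:audiences} works out what they imply for audiences of different sizes, and Section \ref{sec:conclusion} records what remains open. Appendix \ref{sec:proofs} contains the proofs.

\section{Model}\label{sec:model}
I study the contribution stage of the game in \citet{langtry}, once degrees have been realised. There is no strategic interaction at this stage, so I can consider one agent $i$ at a time. Every object below may depend on $i$.

\paragraph{Network.} There are $n$ agents other than $i$, with degrees $\mathbf d=(d_1,\dots,d_n)$. I require only that $\mathbf d$ is \emph{feasible}: some network without loops or repeated links has these degrees. Nature draws $G$ uniformly from all such networks. Agent $i$ knows $\mathbf d$ but not $G$.

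\paragraph{Information spreading and rewards.} The observers and the rewarders are two uniformly random subsets of the $n$ agents, of given sizes. They are independent of each other and of $G$. A contribution is rewarded when some component of $G$ contains both an observer and a rewarder, who may be the same person. Let $p$ be the probability of this event. It is symmetric in the two audiences, so I write $a$ for the size of the smaller and $b$ for the size of the larger. Any $1\le a\le b\le n$ is allowed.

\paragraph{Preferences.} Agent $i$ chooses $x_i\in[0,1]$. The part of her payoff that depends on this choice is $(pR-C_i)x_i$, where $R>0$ is the reward and $C_i$ is her cost. With ties broken towards contributing, $x_i^*=1$ if $C_i\le pR$, and $x_i^*=0$ otherwise.

\paragraph{Outcomes.} Limits are taken along an arbitrary sequence of communities $(n,\mathbf d,a,b)$.

\begin{defn}
Provision is \emph{full} if, for each fixed cost $C_i\in(0,R)$, eventually $x_i^*=1$. It \emph{collapses} if, for each such cost, eventually $x_i^*=0$. Equivalently, $p\to1$ and $p\to0$, respectively.
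\end{defn}

\paragraph{Notation.} Let $\sigma$ be the fraction of agents with at least one friend, $n_1$ the number with exactly one, $\mu$ the mean degree and $\Delta$ the largest degree. Put
\[
Q=\sum_w d_w(d_w-2),\qquad V=\sum_w d_w(d_w-2)^2 .
\]
So $Q/n$ is the finite version of Langtry's measure of connectivity. I write $x\asymp y$ when $x/y$ is bounded above and below by positive constants.

\section{Behaviour in an Arbitrary Community}\label{sec:behaviour}
\subsection{The Threshold for Provision}
The index is built from the function
\begin{equation}\label{eq:psi}
\Psi(s)=\sum_w d_w\bigl(1-e^{-s(d_w-2)}\bigr).
\end{equation}
It is concave, with $\Psi(0)=0$ and $\Psi'(0)=Q$. So $\Psi(s)/s$ is a version of $Q$ that discounts agents with more than about $1/s$ friends.

\begin{defn}
The \emph{reach} $\rho$ and the \emph{accountability index} $\Phi$ are
\begin{equation}\label{eq:index}
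\rho=\max\{s\in[0,1]:\Psi(s)\ge-\sigma b\},\qquad \Phi=\sigma a\rho+\frac{ab}{n}.
\end{equation}
\end{defn}

\begin{prop}\label{prop:main}
Take any sequence of feasible degree sequences and any audience sizes $1\le a\le b\le n$.

(i) \ Provision collapses if and only if $\Phi\to0$.

(ii) If $a\to\infty$, provision is full if and only if $\Phi\to\infty$.
\end{prop}

For intuition, pretend that the network is a branching process. Let $e^{-s}$ be the chance that following a link leads to finitely many people, none of them in the larger audience. The usual fixed point equation is then $\Psi(s)=-\mu b/(1-b/n)$. So $\rho$ is roughly the chance that a link leads to the larger audience. About $\sigma a$ members of the smaller audience have a link to try. The term $ab/n$ accounts for people who belong to both audiences. The branching process is not an accurate description of every network. The proposition says that it nevertheless always locates the threshold.

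The condition $a\to\infty$ follows from $\Phi\to\infty$, because $\Phi\le2a$. It cannot be dropped from the converse: a complete network has $p=1$ even when $a=b=1$.

Since the sequence is arbitrary, the result has a finite version with universal constants.

\begin{rem}\label{rem:finite}
For each $\epsilon\in(0,1)$ there is a $K$, depending only on $\epsilon$, such that in every community:

(i) \ if $\Phi\ge K$, then $p\ge1-\epsilon$, and so $x_i^*=1$ whenever $C_i\le(1-\epsilon)R$;

(ii) if $\Phi\le 1/K$, then $p\le\epsilon$, and so $x_i^*=0$ whenever $C_i>\epsilon R$.
\end{rem}

When costs take finitely many values, as in \citet{langtry}, a single $\epsilon$ covers all agents with $C_i\in(0,R)$ at once.

\paragraph{Sketching the proof to Proposition \ref{prop:main}.} I reveal the network one link at a time, starting from one audience, and track the number $X$ of links still to be followed. With large degrees, the next agent need not be found with probability proportional to her degree. But links in different components can always be switched. This gives enough control on the event that the news stays confined.

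When $\Phi$ is large, I start from the larger audience. Finding a well connected agent raises $X$, but also removes her from the pool of future discoveries. I charge this future loss to her when she is found. The result is an exponential supermartingale, which shows that the exploration lasts long enough to meet the other audience. When $\Phi$ is small, I start from the smaller audience and show that $1-e^{-sX}$ drifts down quickly for a suitable $s$. The two converses follow by scaling the audiences up and down.

\subsection{Inside the Transition}
When $\Phi\asymp1$ and $a\to\infty$, Proposition \ref{prop:main} shows that $p$ stays away from $0$ and $1$. Who contributes then depends on the value of $p$. Let $W$ be a standard Brownian motion, and define
\[
\Theta=\inf\bigl\{t\ge0:\ \mu b+Qt-\tfrac12Vt^2+\sqrt V\,W(t)=0\bigr\}.
\]

\begin{prop}\label{prop:window}
Suppose that $\Phi\asymp1$, $\sigma\asymp1$ and $\Delta=o(a)$. Then
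\[
p=1-e^{-ab/n}\,\EE\bigl[e^{-\mu a\Theta}\bigr]+o(1).
\]
In particular:

(i) \ if $a^2b=o(V)$, then $p=(1-e^{-2\mu aQ/V})(1-e^{-2\mu bQ/V})+o(1)$;

(ii) if $V=o(ab^2)$, then $p=1-\exp\bigl(-\frac{ab}{n}-\frac{\mu a}{V}\bigl(Q+\sqrt{Q^2+2\mu bV}\bigr)\bigr)+o(1)$.
\end{prop}

The assumptions on $\sigma$ and $\Delta$ hold automatically in Langtry's setting, for any growing audiences. The degrees matter only through $\mu$, $Q$ and $V$. The formula in (i) is the chance that both audiences hit one component holding a fraction $2\mu Q/V$ of the community. In (ii), the share of the community linked to the larger audience is essentially deterministic.

\paragraph{Sketching the proof to Proposition \ref{prop:window}.} I explore from the larger audience, on a clock that finds each agent of degree one at a constant rate. Then $X$ starts near $\mu b$ and has drift close to $Q-Vt$, with Brownian fluctuations. Until it reaches zero, members of the other audience are found at a rate close to $\mu a$.

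\section{The impact of larger audiences}\label{sec:audiences}
\subsection{Thin-tailed degrees}
With a bounded third moment, the index has a simple form.

\begin{prop}\label{prop:thin}
Suppose that $n_1\asymp n$ and $\sum_w d_w^3=O(n)$, and let $q=Q/n$. Then
\[
\Phi\asymp a\bigl(q+\sqrt{q^2+b/n}\bigr).
\]
If also $a\asymp b\asymp n^\alpha$, the outcomes are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & full provision if and only if & collapse if and only if\\ \hline
$0<\alpha<\frac13$ & $qn^{\alpha}\to\infty$ & $\limsup qn^{\alpha}\le0$\\
$\alpha=\frac13$ & $qn^{1/3}\to\infty$ & $qn^{1/3}\to-\infty$\\
$\frac13<\alpha\le\frac12$ & $\liminf qn^{1-2\alpha}\ge0$ & $qn^{1-2\alpha}\to-\infty$\\
$\frac12<\alpha\le1$ & always & never
\end{tabular}
\end{center}
\end{prop}

This has three consequences for the original result. First, suppose $q$ has a non-zero limit. If it is positive, any growing audiences give full provision. If it is negative, provision collapses exactly when $ab=o(n)$. So the original dichotomy holds for $\alpha<\frac12$ and fails for $\alpha\ge\frac12$.

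Second, suppose $q=O(n^{-1/3})$. This holds with high probability when bounded degrees are drawn independently and expected connectivity is zero. Then provision collapses for $\alpha<\frac13$ and is full for $\alpha>\frac13$.

Third, knowing only that $q\to0$ does not determine behaviour. Give a fraction $\frac14+(1+o(1))/\log n$ of the agents degree three, and the rest degree one. Then $\sum_d d(d-2)\lambda_d=0$, so \citet[Proposition 1]{langtry} predicts collapse. But $q\sim4/\log n$, and provision is full for every $\alpha>0$.\footnote{The original proof uses the claim that, without a giant component, the largest component has size $O(n^{2/3})$. That bound needs a rate of convergence for $q$.}

\subsection{Hubs}
With very unequal degrees, even the sign of $Q$ can mislead. In an example from \citet{jprr}, one agent has about $2\sqrt n$ friends and everyone else has one. Here $Q\sim3n$. But $\rho=O(n^{-1/2}+b/n)$, so the index correctly predicts collapse when $b=o(\sqrt n)$. Hubs also change the audience that a community needs when it sits exactly at the threshold.

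\begin{rem}\label{rem:hubs}
Suppose that $Q=0$, $V>0$, $\sigma\asymp1$ and $a\asymp b\to\infty$. Then provision is full if and only if $a/V^{1/3}\to\infty$, and collapses if and only if $a/V^{1/3}\to0$.
\end{rem}

For example, let the $j$th largest degree be of order $(n/j)^{1/\nu}$, with $2<\nu<3$. The critical audience is then $n^{1/\nu}$, which exceeds $n^{1/3}$. At the threshold, a community whose connectivity rests on a few people needs larger audiences.

\section{Conclusion}\label{sec:conclusion}
One index decides whether reputation can sustain public goods in a random network, whatever its degrees. The giant component criterion is the special case of thin tails, moderate audiences and connectivity away from zero.

Two questions about the contribution stage remain. I have not computed the value of $p$ inside the transition when some degree is of order $a$ or larger, or when almost everyone is isolated. And when the smaller audience stays bounded, I characterise collapse but not full provision. I have also taken degrees as given. Proposition \ref{prop:window} could be used to study network formation near the threshold, where the reward probability varies gradually with connectivity.

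\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\section{Proofs}\label{sec:proofs}
Along a sequence, inequalities are claimed for all sufficiently late terms. To prove a limit, it is enough to show that every subsequence has a further subsequence along which it holds. So I pass to subsequences freely. A \emph{leaf} is an agent of degree one, and $d(A)=\sum_{w\in A}d_w$.

\paragraph{Exploring the network.} Give agent $w$ a set of $d_w$ labelled \emph{stubs}. Call a pairing of all stubs \emph{simple} if it creates no loop or repeated link. Each network with degrees $\mathbf d$ arises from $\prod_w d_w!$ pairings. So I may generate $G$ from a uniformly random simple pairing.

Fix disjoint non-empty sets $U$ (the \emph{sources}) and $T$ (the \emph{targets}) of agents with positive degree. A \emph{relay} is an agent of degree two outside $U\cup T$. The stubs of all other agents are \emph{marked}, and $m$ is their number. Starting at a marked stub $h$, follow its link and continue through relays until another marked stub $f$ is reached. Write $h\to f$.

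Initially the sources are \emph{found} and their stubs are \emph{active}. At each step, choose an active stub $h$ by a fixed rule and reveal the path $h\to f$. Both $h$ and $f$ become \emph{used}, and are no longer active. If $f$ was active, call this a \emph{closing} step. Otherwise the owner $w$ of $f$ is found, and her other stubs become active. Let $X_k$ be the number of active stubs after $k$ steps. Then $X_0=d(U)$. A closing step changes $X$ by $-2$, and finding $w$ changes it by $d_w-2$.

Let $\tau$ be the first time that $X_k=0$. Let $S$ be the union of the components that meet $U$. It contains exactly $2\tau$ marked stubs. Let $\cN$ be the event $S\cap T=\emptyset$.

Write $\PP_k$ and $\EE_k$ for conditioning on the first $k$ steps. For $k<\tau$, call a marked stub \emph{free} if it is unused and is not $h$. Put $\pi_f=\PP_k(h\to f)$. Let $L$ be the number of leaves not yet found. By symmetry, their stubs share one value $\pi_f=\pi$, and $\pi\le1/L$. These quantities depend on the history.

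Finally, let $J_w$ be one plus the sum of the $d_w$ largest degrees. At most $J_w$ agents lie within distance two of $w$. If $d_w\ge1$, then $J_w\le2d_w\Delta$.

\subsection*{Two Lemmas on switching}
\begin{lem}\label{lem:switch}
Take any history and any active stub $h$. Let $f$ and $g$ be free, and let $w$ own $f$.

(a) $\PP_k(h\to f,\ g\notin S)\le\pi_g$.

(b) If $J_w\le L/2$, then $\pi_f\le(1+2J_w/L)\pi$.

(c) If $L\ge1$ and $w$ has not been found, then $\pi_f\ge(1-8d_w\Delta/L)\pi$.
\end{lem}

\begin{proof}
To \emph{switch} two distinct free stubs is to exchange their partners. Switching $f$ and $g$ maps pairings with $h\to f$ injectively to pairings with $h\to g$, and it preserves the history. Hence
\[
\PP_k(h\to f,\text{ and switching $f$ and $g$ gives a simple pairing})\le\pi_g .
\]

(a) The event is empty if $f=g$. Otherwise, on this event the two links being switched lie in different components. So the result is simple.

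(b) Suppose $h\to f$. Let $g$ belong to an unfound leaf $z$ at distance more than two from $w$. The switch gives $z$ a new sole neighbour. It joins $w$ to the old neighbour of $z$, who is neither $w$ nor adjacent to $w$. So the result is simple. At least $L-J_w$ leaves qualify in every pairing. Summing over $z$ gives $(L-J_w)\pi_f\le L\pi$.

(c) I may assume $d_w\ge2$ and $L>8d_w\Delta$. Let $v$ own $h$, and fix an unfound leaf $z$. Suppose that $h$ leads to $z$ and that $v$ is not adjacent to $w$. The neighbour of $z$ is either $v$ or a relay on the path, so she is neither $w$ nor adjacent to $w$. Switching the stub of $z$ with $f$ therefore gives a simple pairing. Thus
\[
\pi_f\ge\PP_k(h\text{ leads to }z,\ v\text{ is not adjacent to }w).
\]
Now extend the history by any path from $h$ to $z$. There remain $L-1\ge2J_w$ unfound leaves. Adjacency of $v$ and $w$ requires $h'\to f'$ for an active stub $h'$ of $v$ and a stub $f'$ of $w$. There are at most $d_w\Delta$ such pairs. By (b), each has conditional probability at most $2/(L-1)\le4/L$. The claim follows.
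\end{proof}

Summing part (a) over $f$ shows that every free stub $g$ satisfies
\begin{equation}\label{eq:lower}
\pi_g\ge\PP_k(g\notin S)/m .
\end{equation}

\begin{lem}\label{lem:time}
$\EE[\tau\one_{\cN}]\le m/d(T)$. Consequently, $\PP(\cN)\le 2m/(d(U)d(T))$.
\end{lem}

\begin{proof}
Suppose $k<\tau$ and no target has been found. By \eqref{eq:lower}, the next step finds one with probability at least $d(T)\PP_k(\cN)/m$. A first target is found at most once, so
\[
1\ge\frac{d(T)}{m}\sum_{k\ge0}\PP(\tau>k,\ \cN).
\]
The second claim follows from $\tau\ge d(U)/2$.
\end{proof}

\subsection*{A Lemma on news that gets through}
\begin{lem}\label{lem:through}
Along a sequence, let $\rho\in(0,1]$ be any numbers with $\Psi(\rho)\ge-2|U|$ and $\rho\min\{|U|,|T|\}\to\infty$. Then $\PP(\cN)\to0$.
\end{lem}

\noindent\emph{Proof.} Put
\[
\omega=\bigl(\rho\min\{|U|,|T|\}\bigr)^{1/4},\qquad s=\rho/\omega^2,\qquad t=\rho/\omega^3,\qquad N=\lfloor tm\rfloor .
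\]
Then $t|U|$ and $t|T|$ are at least $\omega$, and $\omega\to\infty$.

\paragraph{Step 1: reductions.} Suppose $\Delta\ge tm$, so that $\Delta>2$. Take an agent of degree $\Delta$. Unless she is in $U$, apply Lemma \ref{lem:time} with her as the only source and $U$ as the targets. There are at most $m$ marked stubs. So she fails to be connected to $U$ with probability at most $2/\omega$. The same holds for $T$, giving $\PP(\cN)\le4/\omega$. From now on, assume $\Delta<tm$.

Lemma \ref{lem:time} also gives $\PP(\cN,\tau>N)\le1/\omega$. So it is enough to bound the probability of $\cB=\cN\cap\{\tau\le N\}$.

Fix $\epsilon\in(0,1)$. For any event $\mathcal E$, stopping when its conditional probability first falls below $\epsilon$ gives
\begin{equation}\label{eq:stop}
\PP\bigl(\mathcal E,\text{ and }\PP_j(\mathcal E)<\epsilon\text{ for some }j\le\tau\bigr)\le\epsilon .
\end{equation}
Let $I_k$ indicate that $\PP_j(\cB)\ge\epsilon$ for all $j\le k$. If $I_k=1$, no target has been found, and the found agents own at most $2N$ stubs. On $\cB$, at least $m/2$ free stubs lie outside $S$. Summing Lemma \ref{lem:switch}(a) over $g$ therefore gives $\PP_k(h\to f,\cB)\le2/m$. Hence
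\begin{equation}\label{eq:upper}
\PP_k(h\to f,\ I_{k+1}=1)\le\frac{2}{\epsilon m}.
\end{equation}

\paragraph{Step 2: few leaves.} Suppose $n_1=o(m)$. A step with $I_{k+1}=1$ raises $X$ by at least one, unless it finds a leaf or is closing. By \eqref{eq:upper},
\[
\EE_k\bigl[I_{k+1}2^{-X_{k+1}}\bigr]\le I_k2^{-X_k}\Bigl(\frac12+\frac{8(n_1+2N)}{\epsilon m}\Bigr)\le I_k2^{-X_k}.
\]
So $\PP(I_\tau=1)\le2^{-|U|}$. By \eqref{eq:stop}, $\PP(\cB)\le\epsilon+o(1)$, which settles this case.

\paragraph{Step 3: many leaves.} It remains to treat $n_1\ge\delta m$, for a fixed $\delta>0$. When $I_k=1$ we have $L\ge\delta m/2$. Then Lemma \ref{lem:switch}(c) gives, for each stub $f$ of an unfound agent $w$ who is not a relay,
\begin{equation}\label{eq:rates}
\pi\le\frac{2}{\delta m},\qquad \pi_f\ge(1-16td_w/\delta)\pi .
\end{equation}
For $d_w\ge3$, put $c_w=d_w(1-e^{-\rho(d_w-2)})/\rho$ and $y_w=\min\{1,\rho d_w\}$. Put $c_w=0$ for other agents. Since $(1-e^{-x})/x\le1-\min\{1,x\}/3$ for $x>0$, every $w$ with $d_w\ge3$ satisfies
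\begin{equation}\label{eq:c}
d_w/2\le c_w\le d_wy_w/\rho,\qquad c_w\le d_w(d_w-2)(1-y_w/9).
\end{equation}
Also $\Psi(\rho)=\rho\sum_wc_w-n_1(e^\rho-1)$, and $(e^x-1)/x$ is increasing. So the hypothesis gives
\begin{equation}\label{eq:balance}
n_1(e^s-1)\le s\Bigl(\sum_wc_w+2|U|/\rho\Bigr).
\end{equation}

Call $w$ a \emph{hub} if $d_w>\omega/\rho$. Let $H$ be the total degree of all hubs, and $H_k$ that of the hubs found by time $k$. Let $D_k$ be the sum of $c_w$ over agents found by time $k$. Both $H_k$ and $D_k$ include the sources. By \eqref{eq:c}, $X_k\le2|U|+2D_k$. With $K=4/\delta+12/\epsilon$, define
\[
Z_k=X_k-\tfrac12H_k-\frac{K(N-k)}{m}D_k .
\]
For $k<\min\{\tau,N\}$ we have $Z_{k+1}-Z_k\ge\xi+KD_k/m$. Here $\xi=-2$ for a closing step. When $w$ is found, $\xi$ equals
\[
\xi_w=d_w-2-\tfrac12d_w\one\{w\text{ is a hub}\}-Ktc_w .
\]

\paragraph{Step 4: the expected gain.} Suppose $I_k=1$, and let $P_w$ be the conditional probability that the next step finds $w$. First take an unfound $w$ with $d_w\ge3$ who is not a hub. Then $td_w\le sd_w\le y_w/\omega$ and $tc_w\le d_wy_w/\omega^3$. By \eqref{eq:rates} and \eqref{eq:c},
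\[
P_w(1-e^{-s\xi_w})\ge\pi s\,d_w(d_w-2)\bigl(1-O(y_w/\omega)\bigr)\ge\pi sc_w ,
\]
where the implied constant depends only on $\delta$ and $\epsilon$.

For a hub, $\xi_w\ge d_w/4$, so $1-e^{-s\xi_w}\ge1/(5\omega)$. Let $\cB'=\{H_\tau\le H/2\}$, and let $\chi_k$ indicate that $\PP_k(\cB')<\epsilon$. If $\chi_k=0$, then \eqref{eq:lower} shows that the next step finds a hub with probability at least $\epsilon H/(2m)$. In that case
\[
\sum_{\text{hubs}}P_w(1-e^{-s\xi_w})\ge\frac{\epsilon H}{10\omega m}\ge\frac{2H}{\delta\omega^2m}\ge\pi s\sum_{\text{hubs}}c_w .
\]
If $\chi_k=1$, I use only that the left side is non-negative and that $\sum_{\text{hubs}}c_w\le H/\rho$. In both cases,
\begin{equation}\label{eq:gain}
\sum_{w:\,d_w\ge3}P_w(1-e^{-s\xi_w})\ge\pi s\Bigl(\sum_wc_w-D_k-\chi_kH/\rho\Bigr).
\end{equation}

\paragraph{Step 5: the supermartingale.} Apply \eqref{eq:upper} to closing steps, and $I_{k+1}\le1$ to all others. Then use \eqref{eq:balance}, \eqref{eq:gain} and \eqref{eq:rates}. When $I_k=1$, this gives
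\begin{align*}
\EE_k\bigl[I_{k+1}e^{-s\xi}\bigr]
&\le1+\pi n_1(e^s-1)+\frac{2X_k}{\epsilon m}(e^{2s}-1)-\sum_{w:\,d_w\ge3}P_w(1-e^{-s\xi_w})\\
&\le1+\frac{2s}{\delta m}\Bigl(D_k+\frac{2|U|+\chi_kH}{\rho}\Bigr)+\frac{12s(|U|+D_k)}{\epsilon m}\\
&\le\exp\Bigl(\frac{Ks}{m}\Bigl(D_k+\frac{|U|+\chi_kH}{\rho}\Bigr)\Bigr).
\end{align*}
Therefore
\[
\Xi_k=I_k\exp\Bigl(-sZ_k-\frac{Ks}{\rho m}\sum_{j<k}(|U|+\chi_jH)\Bigr),
\]
stopped at $\min\{\tau,N\}$, is a supermartingale. By \eqref{eq:c}, $Z_0\ge d(U)(\frac12-K/\omega^3)\ge|U|/3$. So $\Xi_0\le e^{-s|U|/3}$.

Apply \eqref{eq:stop} to $\cB$ and to $\cB'$. Outside an event of probability at most $2\epsilon$, the event $\cB$ implies that $I_\tau=1$, and that either all $\chi_j$ vanish or $H<2H_\tau$. Since $Z_\tau\le-H_\tau/2$ on $\cB$, we then have
\[
\Xi_\tau\ge\exp\bigl(sH_\tau/2-Ks\omega^{-3}(|U|+2H_\tau)\bigr)\ge e^{-s|U|/12}.
\]
Optional stopping gives $\PP(\cB)\le2\epsilon+e^{-s|U|/4}$. As $s|U|\ge\omega^2$ and $\epsilon$ is arbitrary, the lemma follows.\qed

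\subsection*{A Lemma on news that dies out}
\begin{lem}\label{lem:dies}
Along a sequence, let $s>0$ and put $B=-\Psi(s)$. Suppose that $s\to0$, $\Psi(s/2)\le0$ and $sB\to\infty$. Then $\mu=O(\sigma)$ and, uniformly in $U$ and $T$,
\[
1-\PP(\cN)=O\bigl(s\,d(U)(1+d(T)/B)\bigr).
\]
\end{lem}

\noindent\emph{Proof.} \textbf{Step 1: the degrees.} In this proof $y_w=\min\{1,sd_w\}$, and $\sum'$ runs over agents with $d_w\ge3$. For these agents, $y_w/6\le1-e^{-s(d_w-2)}\le y_w$. We have $\Psi(s)\le0$ and
\[
B\ge2\Psi(s/2)-\Psi(s)=\sum_wd_w\bigl(1-e^{-s(d_w-2)/2}\bigr)^2 .
\]
Only leaves contribute negatively to $\Psi$. It follows that
\begin{equation}\label{eq:moments}
{\sum}'d_wy_w=O(sn_1),\qquad{\sum}'d_wy_w^2=O(B),\qquad s^2n_1/4\le B\le2sn_1 .
\end{equation}
The last inequality gives $s^2n_1\to\infty$. The first gives $\sum'd_w=O(n_1)$, and hence $\mu=O(\sigma)$.

Now call $w$ a hub if $d_w>1/s$, and let $H$ be the total degree of the hubs. By \eqref{eq:moments}, $H=O(\min\{sn_1,B\})$. The other agents with $d_w\ge3$ have $\sum d_w^2=O(n_1)$. So $\Delta\le\max\{H,1/s\}=o(n_1)$. By the Cauchy--Schwarz inequality, uniformly in $w$,
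\[
J_w\le1+H+2\Delta+O(\sqrt{\Delta n_1})=o(n_1).
\]
For a non-hub with $d_w\ge3$ we also have $J_w\le H+2d_w/s=H+2y_w/s^2$. Therefore
\begin{equation}\label{eq:error}
{\sum}'d_wy_wJ_w\le o(n_1)H+H{\sum}'d_wy_w+\frac{2}{s^2}{\sum}'d_wy_w^2=o(n_1B).
\end{equation}

\paragraph{Step 2: the drift.} Let $\zeta$ be the first time that $X_k=0$, or $X_k\ge1/s$, or at least $sn_1/20$ leaves have been found. For $k<\zeta$, Lemma \ref{lem:switch}(b) gives $\pi_f\le(1+4J_w/n_1)\pi\le2\pi$ for each free stub $f$ of $w$. Closing steps contribute negatively to the next expectation, so I drop them. By \eqref{eq:moments} and \eqref{eq:error},
\[
\EE_k\bigl[1-e^{-s(X_{k+1}-X_k)}\bigr]\le\pi\Bigl(\Psi(s)+o(B)+\frac{sn_1}{20}(e^s-1)\Bigr)\le-\frac{\pi B}{2}.
\]
Let $A$ be the sum of the values of $\pi$ over $k<\zeta$. Multiply by $e^{-sX_k}\ge1/e$ and sum over $k<\zeta$ to obtain
\[
\EE\bigl[1-e^{-sX_\zeta}\bigr]+\frac{B}{2e}\,\EE A\le1-e^{-sd(U)}\le s\,d(U).
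\]

\paragraph{Step 3: putting things together.} It follows that $\PP(X_\zeta\ge1/s)=O(s\,d(U))$ and $\EE A=O(s\,d(U)/B)$. The expected number of leaves found by time $\zeta$ is at most $d(U)+n_1\EE A$. By Markov's inequality and \eqref{eq:moments}, that number reaches $sn_1/20$ with probability $O(d(U)/B)=O(s\,d(U))$. A target is found by time $\zeta$ with probability at most $2d(T)\EE A$. If none of these three events occurs, then $\cN$ holds.\qed

\subsection*{Proof of Proposition \ref{prop:main} and Remark \ref{rem:finite}}

\paragraph{Step 1: $\Phi\to\infty$ implies $p\to1$.} The audiences are disjoint with probability at most $e^{-ab/n}$. So I may assume $\sigma a\rho\to\infty$. Then $\sigma a\to\infty$. By Chebyshev's inequality, with probability tending to one the audiences contain at least $\sigma a/2$ and $\sigma b/2$ agents of positive degree. Condition on any such audiences. If they overlap, the reward is certain. Otherwise let $U$ and $T$ be the agents of positive degree in the larger and the smaller audience. Lemma \ref{lem:through} applies to every sequence of such choices, and hence to the worst one.

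\paragraph{Step 2: $\Phi\to0$ implies $p\to0$.} The audiences overlap with probability at most $ab/n\to0$. If $\sigma a\to0$, then with probability tending to one every member of the smaller audience is isolated, and we are done. So assume $\sigma a$ is bounded away from zero. Then $\rho\to0$, which gives $\Psi(\rho)=-\sigma b$.

Put $x=\sigma a\rho$ and $s=\rho x^{-2/3}$, where $0<x\to0$. Then $\sigma as=x^{1/3}\to0$, so $s\to0$. By concavity, $\Psi(s/2)\le0$ and $B=-\Psi(s)\ge\sigma bx^{-2/3}$. Thus $sB\ge x^{-1/3}\to\infty$.

For disjoint audiences, apply Lemma \ref{lem:dies} with $U$ taken from the smaller audience and $T$ from the larger. If either set is empty, there is no reward. The total degrees of the two audiences are independent, with means $O(\sigma a)$ and $O(\sigma b)$. Averaging gives
\[
p\le ab/n+O\bigl(\sigma as(1+\sigma b/B)\bigr)\to0 .
\]

Remark \ref{rem:finite} now follows. If it failed for some $\epsilon$, counterexamples with $K\to\infty$ would contradict Step 1 or Step 2.

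\paragraph{Step 3: $p\to0$ implies $\Phi\to0$.} Write $p(a,b)$ and $\Phi(a,b)$, holding $\mathbf d$ fixed. Note that $p$ is non-decreasing in both sizes, and $\rho$ is non-decreasing in $b$. Suppose that $p\to0$ while $\Phi$ stays away from zero. Choose integers $k\to\infty$ with $k^2p\to0$. A uniform set of size $\min\{ka,n\}$ can be covered by $k$ sets that are each uniform of size $a$. The same holds for $b$. A union bound gives
\[
p(\min\{ka,n\},\min\{kb,n\})\le k^2p(a,b)\to0 .
\]
So $kb<n$ eventually. But $\Phi(ka,kb)\ge k\Phi(a,b)\to\infty$, contradicting Step 1.

\paragraph{Step 4: $p\to1$ and $a\to\infty$ imply $\Phi\to\infty$.} Suppose that $a\to\infty$ and $\Phi$ is bounded. Then $b/n\to0$. For a fixed integer $j$, put $a'=\lfloor a/j\rfloor$ and $b'=\lfloor b/j\rfloor$. Then $\Phi(a',b')\le\Phi(a,b)/j$. By Remark \ref{rem:finite}, I can fix $j$ so that $p(a',b')\le\frac12$.

Let $k=4j$. Draw independent uniform sets $O_1,\dots,O_k$ of size $a'$, and $O'_1,\dots,O'_k$ of size $b'$. Let $\iota(O,O')$ indicate that no component meets both $O$ and $O'$. Given $G$, two uses of Jensen's inequality show that
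\[
\EE\prod_{l,l'}\iota(O_l,O'_{l'})\ge\Bigl(\EE\prod_l\iota(O_l,O'_1)\Bigr)^k\ge\bigl(\EE\,\iota(O_1,O'_1)\bigr)^{k^2}.
\]
Average over $G$ and use Jensen's inequality once more. With probability at least $2^{-k^2}$, no component meets both $\bigcup_l O_l$ and $\bigcup_l O'_l$.

We have $2a\le ka'\le4a$, and the expected number of coincidences among the $O_l$ is at most $16a^2/n=o(a)$. So the first union has at least $a$ members with probability $1-o(1)$. Likewise the second has at least $b$. Given their sizes, the unions are independent uniform sets. Hence $1-p(a,b)\ge2^{-k^2}-o(1)$, and $p$ does not tend to one.\qed

\subsection*{Proof of Proposition \ref{prop:window}}
I use the martingale central limit theorem \citep[Theorem 7.1.4]{ek} in the following form. Take square-integrable martingales that start at zero and whose jumps are bounded by constants tending to zero. Suppose their predictable quadratic variations are continuous and converge in probability to $cu$ at each time $u$. Then the martingales converge in law to $\sqrt c\,W$, uniformly on bounded intervals.

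\paragraph{Step 1: orders of magnitude.} We have $a\to\infty$ and $\rho=O(1/a)$. So $\Psi(\rho)=-\sigma b$, which gives $b=O(\rho n_1)$. Hence $\Phi\asymp a\rho$, and
\[
\rho\asymp1/a,\qquad ab=O(n_1),\qquad\Delta^2\le a\Delta=o(n_1).
\]
As $\rho\Delta\to0$, the inequality $\Psi(\rho)\le0$ gives $\sum_{d_w\ne2}d_w^2=O(n_1)$. So $\mu\asymp1$ and $V=O(\Delta n_1)$. Put
\[
\beta=\frac{Q}{\mu^2ab},\qquad\gamma=\frac{V}{\mu^3a^2b},\qquad\eta=\frac ab,\qquad r=\mu a\rho\asymp1 .
\]
A Taylor expansion of $\Psi(\rho)=-\sigma b$ gives
\begin{equation}\label{eq:beta}
\beta=(1+o(1))\frac{\gamma r}{2}-\frac{\sigma}{\mu r}.
\end{equation}
In particular, $|\beta|=O(1+\gamma)$.

\paragraph{Step 2: removing the targets.} The audiences are disjoint with probability $e^{-ab/n}+o(1)$. Let $U$ and $T$ be the agents of positive degree in the larger and the smaller audience. By the Chebyshev and Markov inequalities, with probability tending to one,
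\[
d(U)\sim\mu b,\qquad d(T)\sim\mu a,\qquad\sum_{U\cup T}d_w^2=o(ab),\qquad\sum_{U\cup T}d_w(d_w-2)^2=o(V).
\]
Fix disjoint audiences with these properties. It is enough to show that $\PP(\cN)=\EE e^{-\mu a\Theta}+o(1)$.

Run the exploration in continuous time $u$, making steps at rate $1/(\mu a\pi)$, and halt it if $L<n_1/2$. Until then, Lemma \ref{lem:switch} shows that $\pi>0$ and that each unfound agent $w$ other than a relay is found at rate
\begin{equation}\label{eq:clock}
\frac{d_w}{\mu a}\bigl(1+O(d_w\Delta/n_1)\bigr)=\frac{d_w}{\mu a}(1+o(1)).
\end{equation}
It also shows that closing steps occur at rate $O(X/a)$. Fix a horizon $u_1$. Each agent outside $U$ is found by then with probability $O(\Delta/a)=o(1)$, and $|U|=o(n_1)$. So the halt occurs before $u_1$ with probability $o(1)$.

Now modify the chain by deleting all transitions that find a target. The same bounds hold for the modified chain. Let $\theta$ be the time at which it reaches $X=0$. The deleted transitions have total rate $1+o(1)$. The probability that the original chain avoids them is the expectation, in the modified chain, of the exponential of minus their integrated rate. Therefore
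\begin{equation}\label{eq:laplace}
\bigl|\PP(\cN)-\EE e^{-\min\{\theta,u_1\}}\bigr|\le e^{-u_1}+o(1).
\end{equation}

\paragraph{Step 3: the path of $X$.} After the modified chain ends or halts, extend $X$ as follows. Each unfound $w\notin T$ is found at rate $d_w/(\mu a)$ and adds $d_w-2$, and there are no more closing steps. Define
\[
Y(u)=\frac{1}{\mu b}\Bigl(d(U)+\sum(d_w-2)\Bigr),\qquad\Gamma(u)=\frac{1}{\mu^2ab}\sum d_w(d_w-2),
\]
where the sums run over agents found during $(0,u]$. All estimates below are uniform over $u\le u_1$.

By Markov's inequality, the found agents account for $o_p(V)$ of the sum defining $V$. Also $\sum_wd_w^2(d_w-2)=V+2Q$ and $\sum_wd_w^2|d_w-2|\le3V$. So by \eqref{eq:clock}, the drift of $\Gamma$ is $\gamma+o_p(1+\gamma)$. Its martingale part has variance $O(\gamma\Delta^2/(ab))=o(\gamma)$. Doob's inequality gives $\Gamma(u)=\gamma u+o_p(1+\gamma)$.

Again by \eqref{eq:clock}, the drift of $Y$ is
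\[
\beta-\Gamma(u)+o(1)+O(\gamma a\Delta/n_1)=\beta-\gamma u+o_p(1+\gamma).
\]
Let $M$ be the martingale part of $Y$. Its jumps are at most $\Delta/(\mu b)\to0$. Its predictable quadratic variation grows at rate $(1+o_p(1))\gamma\eta$, and never faster than $2\gamma$. Doob's inequality on dyadic intervals gives, for $c>0$ and $l\ge1$,
\begin{equation}\label{eq:doob}
\PP\Bigl(\sup_{u\ge l/\gamma}\frac{|M(u)|}{\gamma u}>c\Bigr)=O\Bigl(\frac{1}{c^2l}\Bigr),\qquad\sup_u\frac{|M(u)|}{1+\gamma u}=O_p(1).
\end{equation}
Hence $X(u)\le\mu bY(u)=(1+\gamma u)\,O_p(b)$. Give a closing step at time $u$ the weight $1/(1+\gamma u)$. The total weight has compensator $O_p(b/a)$, so it is $o_p(b)$. The number of closing steps by time $u$ is therefore $(1+\gamma u)\,o_p(b)$. Altogether,
\begin{equation}\label{eq:path}
\frac{X(u)}{\mu b}=1+\beta u-\tfrac12\gamma u^2+M(u)+(1+\gamma u)\,o_p(1).
\end{equation}

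\paragraph{Step 4: the hitting time.} Pass to a subsequence on which $r$, $\eta$ and $\sigma/\mu$ converge, and $\gamma$ converges in $[0,\infty]$. I use the same letters for the limits.

Suppose $\gamma$ has a finite limit. Then so does $\beta$, by \eqref{eq:beta}. The path \eqref{eq:path} converges in law to $1+\beta u-\frac12\gamma u^2+\sqrt{\gamma\eta}\,W(u)$. If this limit reaches zero, it almost surely takes negative values immediately afterwards. This is a standard property of Brownian motion when $\gamma\eta>0$, and follows from concavity when $\gamma\eta=0$. So $\min\{\theta,u_1\}$ converges in law to the corresponding time for the limit.

Suppose instead that $\gamma\to\infty$, and take $u_1>r$. By \eqref{eq:beta}, $\beta/\gamma\to r/2$. On the time scale $v=\gamma u$, the path converges on bounded intervals to $1+rv/2+\sqrt\eta\,W(v)$. This reaches zero with probability $e^{-r/\eta}$, read as $0$ when $\eta=0$. For $u\ge l/\gamma$, divide \eqref{eq:path} by $\gamma u$. By \eqref{eq:doob}, the result is uniformly close to $(r-u)/2$ with probability close to one, once $l$ is large. So a path that survives to time $l/\gamma$ next reaches zero near time $r$. Letting $l\to\infty$, we see that $\theta$ converges in law to a variable equal to $0$ with probability $e^{-r/\eta}$, and to $r$ otherwise.

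\paragraph{Summing up.} By Brownian scaling, $\mu a\Theta$ has the law of the first zero of a path of the form \eqref{eq:path}, with $M=\sqrt{\gamma\eta}\,W$ and no error term. Step 4 applies to this path too, with the same limits. So $\EE e^{-\min\{\theta,u_1\}}-\EE e^{-\min\{\mu a\Theta,u_1\}}\to0$. Letting $u_1\to\infty$ in \eqref{eq:laplace} proves the main formula.

In case (i), $\gamma\to\infty$. Also $ab/n\to0$, because $V=o(an)$. So $p=(1-e^{-r})(1-e^{-r/\eta})+o(1)$, and $r\sim2\beta/\gamma=2\mu aQ/V$. In case (ii), $\gamma\eta\to0$. In both parts of Step 4 the limit of $\theta$ is then deterministic, and equals the limit of the positive root of $1+\beta u-\frac12\gamma u^2$. This root is $\mu a(Q+\sqrt{Q^2+2\mu bV})/V$.\qed

\subsection*{Proof of Proposition \ref{prop:thin}}
For $s\in[0,1]$ we have $n_1\le-\Psi''(s)\le e\sum_wd_w^3$. So $\Psi(s)/n$ lies between two quadratics of the form $qs-cs^2$, with constants $c>0$. Hence $\rho$ lies between two numbers of the form
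\[
\min\Bigl\{1,\ \frac{q+\sqrt{q^2+4c\sigma b/n}}{2c}\Bigr\}.
\]
Since $q=O(1)$ and $\sigma\asymp1$, this gives
\[
\rho\asymp q+\sqrt{q^2+b/n}\asymp
\begin{cases}
q+\sqrt{b/n}&\text{if }q\ge0,\\[2pt]
(b/n)\big/\bigl(|q|+\sqrt{b/n}\bigr)&\text{if }q<0.
\end{cases}
\]
In particular $b/n=O(\rho)$, so $\Phi\asymp a\rho$. The table follows by substituting $a\asymp b\asymp n^\alpha$ and applying Proposition \ref{prop:main}.\qed

\subsection*{Proof of Remark \ref{rem:hubs}}
Put $s_0=V^{-1/3}\le1$. Every agent of positive degree has $s_0|d_w-2|\le1$. So $-\Psi''(s)\asymp V$ on $[0,s_0]$, and $-\Psi(s)\asymp Vs^2$ there. By concavity, $-\Psi(s)\ge-\Psi(s_0)s/s_0$ for $s\ge s_0$.

Next, $Q=0$ gives $\sum_wd_w^2=2\sum_wd_w$. By the Cauchy--Schwarz inequality, $\sum_wd_w^2\le4n$. Hence $V^{2/3}\le4n$.

If $bs_0$ is bounded above, these facts give $\rho=O(s_0)$ and $\Phi=O(as_0)$. If $bs_0$ is bounded away from zero, they give $s_0=O(\rho)$ and $as_0=O(\Phi)$. As $a\asymp b$, the index tends to $0$ or to $\infty$ exactly when $as_0$ does. Proposition \ref{prop:main} completes the proof.\qed

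\end{document}
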